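\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{\bf Large deviations under partial observation\\ and max-plus linear games}
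\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sample path large deviation theorem for stochastic control problems and zero-sum stochastic games in which the players see only private signals. The state consists of a finite fast component and a slow vector, and no ergodicity, observability or smoothness is required. The limit is in general not determined by the logarithmic moment generating functions. We obtain it from a deterministic game played on max-plus linear equations. The theorem is sharp, in that it fails when a rare event has to be avoided by two controllers instead of one. We apply it to the outperformance and the downside risk of an investor in a market with hidden regimes.
\end{abstract}

\section{Introduction}

Let $Z_n\in\R^d$ be the average of the first $n$ rewards produced by a controlled stochastic system. To a continuous function $\varphi$ we associate the generalised logarithmic moment generating function
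\[
F_n(\varphi)=\frac1n\log\val\E\big[e^{n\varphi(Z_n)}\big].
\]
Here $\val$ is a supremum over strategies, an infimum over strategies, or the value of a game if two opposed players share the control. For linear $\varphi$, this is a risk-sensitive value. When $\varphi$ approaches $0$ on a set and $-\infty$ elsewhere, it is the exponential rate of the optimal probability of that set. The two basic problems of large deviations in stochastic control are:
\[
(\mathcal P):\quad\text{show that $F_n(\varphi)$ converges for every $\varphi$,}
\]
\[
(\mathcal P'):\quad\text{express the limit in terms of the risk-sensitive values.}
\]

Pham~\cite{pham} computed the best rate of the probability of outperforming a given growth rate by adapting the G\"artner-Ellis theorem~\cite{DZ}. Akian, Gaubert and Kolokoltsov~\cite{AGK} gave this method its general form. When $\val$ is a supremum, the accumulation points of $F_n$ are max-plus linear forms. Their densities solve a max-plus linear equation whose right-hand side is the risk-sensitive value, and $(\mathcal P)$ and $(\mathcal P')$ are solved together when this equation has a unique solution. The minimisation of a downside probability was treated by Hata, Nagai and Sheu~\cite{HNS}, by Nagai~\cite{nagai} and, with hidden factors, by Watanabe~\cite{watanabe}. These three works concern half-lines in particular investment models, and rest on the analysis of an ergodic Bellman equation. For finite partially observed chains, linear functions $\varphi$ were studied in~\cite{CH} under reachability and observability conditions.

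Two obstacles prevent this approach from solving $(\mathcal P)$ in general. First, when $\val$ is an infimum, the limit need not be max-plus linear, so that there is no rate function to identify. Second, the risk-sensitive values can be blind to the information of the controller. Let the reward at time $t$ be $j_t+o_t$, where $j_t=\pm1$ is chosen by a minimiser and the $o_t$ are independent fair signs. Whether or not he observes the past signs, $F_n(z\mapsto pz)=\log\cosh p-|p|$. If he observes them, he can keep the sum of the rewards in $[-2,2]$, and the event $|Z_n|\geq1/2$ is then impossible for $n>4$. If he does not, this event has probability at least $2^{-n}$. Thus $(\mathcal P')$ has no solution, even with a single state. Nor can $(\mathcal P)$ be taken for granted: with the payoff $\E Z_n$, the values of a finite game with signals may diverge, as shown by Ziliotto~\cite{ziliotto}.

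This paper solves $(\mathcal P)$ for all finite games with signals. The result holds at the level of paths, and the transition probabilities may depend on a slow variable (Section~\ref{sec-model}). For the proof, we establish a comparison principle for games on max-plus linear equations (Section~\ref{sec-comp}), deduce that these games have a scaling limit (Section~\ref{sec-conv}), and show that they approximate every game with signals (Section~\ref{sec-red}). We then prove that $(\mathcal P)$ has a negative answer for a team of two minimisers (Section~\ref{sec-team}). The last part solves $(\mathcal P')$ for convex targets, without smoothness, when the risk-sensitive value does not depend on the initial law (Section~\ref{sec-dual}), and treats an investment model (Section~\ref{sec-appli}).

\section{Large deviations in games with signals}\label{sec-model}

We use the model of~\cite[Chapter~IV]{MSZ}, to which we add a slow variable. There are finite nonempty sets $S$ of states, $I$ and $J$ of actions of the players Max and Min, and $O_1$ and $O_2$ of signals. The initial state has law $\mu$. At each stage, in state $s$, the players simultaneously choose $i\in I$ and $j\in J$, and a triple $(s',o_1,o_2)$ is drawn according to a probability $P_x(\cdot\mid s,i,j)$. Max is told $o_1$, Min is told $o_2$, and the state becomes $s'$. The \emph{transition} $e=(s,i,j,s',o_1,o_2)$ yields a reward $g(e)\in\R^d$.

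In the $n$-stage game, $X_n:[0,1]\to\R^d$ is the piecewise affine path such that
\[
X_n(t/n)=\big(g(e_1)+\dots+g(e_t)\big)/n,\qquad 0\leq t\leq n,
\]
and $Z_n=X_n(1)$. The parameter $x$ used at stage $t+1$ is $X_n(t/n)$. We assume that $P_x$ is continuous in $x$ and that its support does not depend on $x$. The path $X_n$ lies in the set $\sK$ of $\|g\|_\infty$-Lipschitz paths issued from $0$, which is compact for the uniform topology.

Each player remembers his own actions and signals, and sees nothing else. The $n$-stage game is finite, so it has a value in mixed strategies for any payoff. For $\Phi:\sK\to\R$, we set
\[
F_n(\Phi)=\frac1n\log\val\E\big[e^{n\Phi(X_n)}\big].
\]
Partially observed control problems are the cases in which $I$ or $J$ is a singleton.

\begin{theorem}\label{th-main}
For every continuous $\Phi:\sK\to\R$, the limit $F(\Phi)=\lim_{n\to\infty}F_n(\Phi)$ exists.
\end{theorem}

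The proof is completed in Section~\ref{sec-red}. For $\Gamma\subset\sK$, we write $F_n[\Gamma]=\frac1n\log\val\Prob(X_n\in\Gamma)$.

\begin{corollary}\label{cor-sets}
\begin{itemize}
\item[(i)] If $\Gamma$ is closed, $G$ is open and $\Gamma\subset G$, then $\limsup_nF_n[\Gamma]\leq\liminf_nF_n[G]$.
\item[(ii)] If $f:\sK\to\R$ is continuous, then $F_n[\{f\geq c\}]$ converges in $[-\infty,0]$ for all but countably many $c$.
\item[(iii)] If Min has a single action, there is a lower semicontinuous $\mathscr I:\sK\to[0,+\infty]$ such that, for $G$ open and $\Gamma$ closed,
\[
\liminf_nF_n[G]\geq-\inf_G\mathscr I,\qquad \limsup_nF_n[\Gamma]\leq-\inf_\Gamma\mathscr I .
\]
\end{itemize}
\end{corollary}

\begin{proof}
Choose a continuous $\Phi:\sK\to[-R,0]$ equal to $0$ on $\Gamma$ and to $-R$ outside $G$. Then
\[
\limsup F_n[\Gamma]\leq F(\Phi)\leq\max(\liminf F_n[G],-R),
\]
and (i) follows as $R\to\infty$. By (i), the open intervals between the liminf and the limsup of $F_n[\{f\geq c\}]$ are disjoint for distinct $c$, which gives (ii).

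For (iii), let $-\mathscr I(X)$ be the infimum of $\limsup F_n[G]$ over the open neighbourhoods $G$ of $X$. By (i), one may replace limsup by liminf, whence the lower bound. The upper bound follows from a finite covering of $\Gamma$, since a supremum of probabilities is subadditive.
\end{proof}

Assertion (iii) is the weak convergence of quasi-linear forms of~\cite{AGK}, obtained here without any uniqueness of a pre-image. Assertion (i) is what remains of the large deviation principle when Min is present.

\section{A comparison principle for max-plus linear games}\label{sec-comp}

Let $\rmax=\R\cup\{-\infty\}$. A matrix $A$ with entries in $\rmax$ acts by $(Ay)_j=\max_i(A_{ji}+y_i)$. For $\eps\geq0$, we denote by $A^\eps$ the matrix obtained by multiplying its finite entries by $\eps$.

\subsection{Games, subsolutions and supersolutions}

\begin{definition}\label{def-game}
A \emph{max-plus linear game of rank $k$} has a finite set of \emph{sheets}. Each sheet $q$ carries a finite set $E_q$ and a surjective \emph{colouring} $\pi_q:E_q\to\{1,\dots,k\}$. In sheet $q$, Max chooses a move $a$ and Min then chooses a reply $b$, in finite nonempty sets depending on $q$ and on $(q,a)$ respectively. This determines a sheet $q'$ and a matrix $A\in\rmax^{E_{q'}\times E_q}$. Every row of $A$ has a finite entry, and $A_{ji}=-\infty$ unless $\pi_{q'}(j)=\pi_q(i)$.
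\end{definition}

The state space $Y$ is the disjoint union of the spaces $\R^{E_q}$. For $\xi=(q,y)\in Y$, we set
\[
M^\eps_{ab}\xi=(q',A^\eps y),\qquad T_\eps f(\xi)=\max_a\min_b f(M^\eps_{ab}\xi).
\]
We write $|\xi|=\|y\|_\infty$, $0_q=(q,0)$ and $r\xi=(q,ry)$. For $t\in\R^k$, we put $\xi+t=(q,y+t\circ\pi_q)$. The points $0_q$ are the \emph{origins}, and the points $0_q+t$ form the \emph{core}. Note that $|0_q+t|=\|t\|_\infty$. If $C\geq1$ bounds the absolute values of the finite entries of the matrices, every move satisfies
\begin{equation}\label{e-sym}
|M^\eps\xi|\leq|\xi|+C\eps,\qquad M^\eps(\xi+t)=M^\eps\xi+t,\qquad M^{r\eps}(r\xi)=rM^\eps\xi\quad(r>0).
\end{equation}
A function on $Y$ is called Lipschitz if it is so on each sheet, for the sup norm. Its \emph{zoom} of ratio $r$ is $f^{[r]}(\xi)=f(r\xi)/r$.

\begin{definition}
Let $\Sigma\subset Y$ be compact.
\begin{itemize}
\item A function $u:Y\to\R$ is a \emph{subsolution with slack $c$} near $\Sigma$ if it is the locally uniform limit of equi-Lipschitz functions $u_n$ such that $T_{\eps_n}u_n\geq u_n+c\eps_n$ on a fixed neighbourhood of $\Sigma$, for some positive $\eps_n\to0$.
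\item A function $v:Y\to\R\cup\{+\infty\}$ is a \emph{supersolution} near $\Sigma$ if it is the locally uniform limit of equi-Lipschitz functions $v_n$ such that $T_{\delta_n}v_n\leq v_n$ on a fixed neighbourhood of $\Sigma$, for some positive $\delta_n\to0$.
\item The pair $(u,v)$ is \emph{critical} if $u-v$ has a finite maximum, the set $\Sigma$ of maximisers is compact, $u$ is a subsolution with positive slack near $\Sigma$, and $v$ is a supersolution near $\Sigma$.
\end{itemize}
\end{definition}

On each sheet, a supersolution is Lipschitz or identically $+\infty$. No relation is assumed between the steps $\eps_n$ and $\delta_n$, and this is the whole difficulty. By~\eqref{e-sym}, translations and zooms transport subsolutions and supersolutions, a zoom of ratio $r$ dividing the steps by $r$ and keeping the slack. Also, if $\psi$ is nondecreasing and $\lambda$-Lipschitz, subtracting $\psi(|\cdot|)$ from a subsolution reduces its slack by at most $C\lambda$.

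\begin{theorem}\label{th-comp}
No max-plus linear game has a critical pair.
\end{theorem}

The proof uses the doubling of variables~\cite{CIL}, a simultaneous blow-up of the two functions as in~\cite{FIM}, and a continuity argument in the manner of the sliding method~\cite{BN}, the sliding parameter being the scale.

\subsection{Localisation}

For $\xi=(q,y)$, let $\nu(\xi)$ be the number of distinct pairs $(\pi_q(i),y_i)$. Thus $\nu(\xi)\geq k$, with equality exactly on the core.

\begin{lemma}\label{lem-loc}
Let $(u,v)$ be critical, let $\bar\xi$ minimise $\nu$ on $\Sigma$, and let $k'=\nu(\bar\xi)$. There is a game of rank $k'$, in which $\max_q|E_q|$ is no larger, with two Lipschitz functions $u'\leq v'$ that vanish at the origins. Near the origins, $u'$ is a subsolution with positive slack and $v'$ is a supersolution. In particular, $(u'-\eta|\cdot|,v')$ is critical for small $\eta>0$.

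If $\bar\xi=0_{\bar q}+t_0$ is in the core, the new sheets are some of the old ones, and on them $u'=u(\cdot+t_0)-u(\bar\xi)$ and $v'=v(\cdot+t_0)-v(\bar\xi)$.
\end{lemma}

\begin{proof}
Let $(\gamma_l,z_l)$, $1\leq l\leq k'$, be the distinct pairs of $\bar\xi$, in increasing lexicographic order. Consider all $\omega=(q,\pi)$, where $\pi:E_q\to\{1,\dots,k'\}$ satisfies $\gamma\circ\pi=\pi_q$, and put $\xi_\omega=(q,z\circ\pi)$.

Given a move $(q',A)$ from $q$, let $\pi'(j)=\max\{\pi(i)\mid A_{ji}>-\infty\}$. Define $A'$ by replacing $A_{ji}$ with $-\infty$ when $\pi(i)\neq\pi'(j)$. Then $\omega'=(q',\pi')$ is of the same type as $\omega$, and we say that the move \emph{leads} to $\omega'$. For $y$ and $\eps$ small,
\[
A^\eps(z\circ\pi+y)=z\circ\pi'+(A')^\eps y .
\]

Let $\Omega$ be the set of $\omega$ such that $u(\xi_\omega)=u(\bar\xi)$ and $v(\xi_\omega)=v(\bar\xi)$. Let $\Omega^-$ be the set of $\omega$ such that $u(\xi_\omega)<u(\bar\xi)$, and let $\Omega^+$ consist of the remaining ones. Since $\bar\xi$ maximises $u-v$, we have $v(\xi_\omega)>v(\bar\xi)$ on $\Omega^+$. For $\omega\in\Omega$, the point $\xi_\omega$ is in $\Sigma$, so $\pi$ is surjective by the minimality of $k'$.

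The new game has sheets $\Omega$, colourings $\pi$ and matrices $A'$. Max is allowed the moves $a$ for which no reply leads to $\Omega^-$, and Min is allowed the replies that do not lead to $\Omega^+$. Consider a point near $\xi_\omega$, with $\omega\in\Omega$, and $n$ large. A move attaining the maximum in $T_{\eps_n}u_n$ is allowed, because all the replies keep $u_n$ above its current value, which is close to $u(\bar\xi)$. Likewise, for every $a$, a reply minimising $v_n$ is allowed. So the sets of allowed moves and replies are nonempty, and the inequalities for $u_n$ and $v_n$ remain true in the new game. It suffices to take $u'(\omega,y)=u(q,z\circ\pi+y)-u(\bar\xi)$ and to define $v'$ in the same way.
\end{proof}

\subsection{Proof of the comparison principle}

We fix a bound on the cardinalities $|E_q|$. It also bounds the rank, so we may argue by descending induction on $k$. Assume that there is no critical pair in rank greater than $k$. By Lemma~\ref{lem-loc}:
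\begin{equation}\label{e-star}
\text{in rank $k$, the set $\Sigma$ of every critical pair meets the core.}
\end{equation}
Suppose that some game of rank $k$ has a critical pair.

\medskip\noindent\emph{Step 1: separation along the core.}
By~\eqref{e-star} and Lemma~\ref{lem-loc}, we may assume that $u$ and $v$ are finite, that they vanish at the origins, and that $u-v\leq-\eta|\cdot|$. For $\alpha>0$, the function
\[
(\xi,t)\mapsto u(\xi+t)-v(\xi)-\|t\|_2^2/(2\alpha)
\]
attains its maximum, and all its maximisers have $|\xi|+\|t\|_2=O(\alpha)$. Fix $\alpha$ small and let $\bar t$ be the second component of a maximiser. Then $(u(\cdot+\bar t),v)$ is critical.

We apply~\eqref{e-star} and Lemma~\ref{lem-loc} to this pair. We get a game of rank $k$ and two functions, again denoted by $u$ and $v$, which vanish at the origins. Near the origins, they are a subsolution with slack $c>0$ and a supersolution. With $p=\bar t/\alpha$, they satisfy
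\begin{equation}\label{e-sep}
u(\xi+t)-v(\xi)\leq p\cdot t+\|t\|_2^2/(2\alpha)\qquad\text{for all }\xi,t .
\end{equation}
Let $\Lambda$ be a common Lipschitz constant of the approximating functions $u_n,v_n$, and let $\kappa=c/(4C)$.

\medskip\noindent\emph{Step 2: blow-up.}
Choose $r_n\to0$ so slowly that $\eps_n$, $\delta_n$ and $\sup_{|\xi|\leq1}(|u_n-u|+|v_n-v|)$ are $o(r_n)$. Replace $u_n,v_n,\eps_n,\delta_n$ by $u_n^{[r_n]},v_n^{[r_n]},\eps_n/r_n,\delta_n/r_n$. On every compact set, we now have for $n$ large
\begin{equation}\label{e-ineq}
T_{\eps_n}u_n\geq u_n+c\eps_n,\qquad T_{\delta_n}v_n\leq v_n .
\end{equation}
After extraction, $u_n\to U$ and $v_n\to V$ locally uniformly. These limits vanish at the origins, and~\eqref{e-sep} gives
\[
U\leq V,\qquad U(0_q+t)\leq p\cdot t\leq V(0_q+t).
\]
Let $(q_n,t_n)$ minimise $v_n(0_q+t)-p\cdot t+\kappa\|t\|_\infty$ over all $q$ and all $\|t\|_\infty\leq2$. Then $t_n\to0$. We replace $v_n$ by $v_n(\cdot+t_n)-v_n(0_{q_n}+t_n)$. This preserves~\eqref{e-ineq} and the limit $V$, and ensures that, for $n$ large,
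\begin{equation}\label{e-core}
v_n(0_{q_n})=0,\qquad v_n(0_q+t)\geq p\cdot t-\kappa\|t\|_\infty\quad\text{for all $q$ and }\|t\|_\infty\leq1 .
\end{equation}
In particular $v_n\geq-\Lambda|\cdot|$.

\medskip\noindent\emph{Step 3: an estimate that improves itself.}
Let $U'$ be a zoom of $U$. Let $V'$ be a supersolution near every compact set, with $V'(0_q+t)\geq p\cdot t-\kappa\|t\|_\infty$ for all $q,t$. We claim that
\begin{equation}\label{e-improve}
U'-V'-2\kappa|\cdot|\ \text{ bounded above}\quad\Longrightarrow\quad U'-V'\leq\kappa|\cdot| .
\end{equation}
Suppose that the conclusion fails at $\xi_1$, and let $\psi(r)=\kappa r+2\kappa(r-|\xi_1|)_+$. Then $U'-\psi(|\cdot|)$ is a subsolution with slack $c-3\kappa C>0$ near every compact set. The function $U'-\psi(|\cdot|)-V'$ tends to $-\infty$ at infinity, is positive at $\xi_1$, and is nonpositive on the core. This contradicts~\eqref{e-star}.

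\medskip\noindent\emph{Step 4: sliding the scale of $U$.}
The inequality $U^{[r]}-V\leq\kappa|\cdot|$ holds for $r=1$. Since
\[
|U^{[r']}-U^{[r]}|\leq2\Lambda\,|r'/r-1|\;|\cdot| ,
\]
\eqref{e-improve} transfers it from $r$ to $r'$ whenever $2\Lambda|r'/r-1|\leq\kappa$. So it holds for all $r>0$. The function $W=\sup_{r>0}U^{[r]}$ is $\Lambda$-Lipschitz, vanishes at the origins, is invariant under zooms, and satisfies $W-V\leq\kappa|\cdot|$.

\medskip\noindent\emph{Step 5: sliding the scale of $v_n$.}
Let $\rho_n$ be the largest value of $|\xi|$ among the points such that $|\xi|\leq1$ and $W(\xi)-v_n(\xi)\geq2\kappa|\xi|$. The point $0_{q_n}$ is one of them, and $\rho_n\to0$ by Step~4.

Suppose that $\rho_n/\delta_n\to\infty$ along a subsequence. After a further extraction, $v_n^{[\rho_n]}$ converges to a function $V'$, possibly infinite on some sheets. By~\eqref{e-ineq} and~\eqref{e-core}, $V'$ is as in Step~3. We have $W-V'\leq2\kappa|\cdot|$ outside the unit ball and $W-V'\leq2\Lambda$ inside it. Applying~\eqref{e-improve} to every zoom of $U$ gives $W-V'\leq\kappa|\cdot|$. But the definition of $\rho_n$ yields a point of the unit sphere at which $W-V'\geq2\kappa$, a contradiction.

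Hence $\rho_n\leq R\delta_n$ for some constant $R$, and so, for $n$ large,
\begin{equation}\label{e-micro}
W-v_n\leq2\kappa|\cdot|+2\Lambda R\delta_n\quad\text{on the unit ball.}
\end{equation}

\medskip\noindent\emph{Step 6: comparison at equal steps.}
Fix $j$ large, then take $n$ so large that $r=\delta_n/\eps_j\leq1$, and put $\tilde v=v_n^{[r]}$. On the unit ball, $T_{\eps_j}\tilde v\leq\tilde v$. Moreover $U-\tilde v\leq2\kappa|\cdot|+2\Lambda R\eps_j$ there, by~\eqref{e-micro} and the invariance of $W$.

Let $\theta_j=\sup_{|\xi|\leq1}|u_j-U|$ and $\Delta=u_j-\tilde v-3\kappa|\cdot|$. Then $\Delta(0_{q_n})\geq-\theta_j$, whereas $\Delta\leq\theta_j+2\Lambda R\eps_j-\kappa|\cdot|$ on the unit ball. As $j$ is large, the maximum of $\Delta$ on this ball is attained at a point $\xi$ with $|\xi|\leq1/2$. Take a move $a$ optimal for $u_j$ at $\xi$, and a reply $b$ optimal for $\tilde v$. The point $M^{\eps_j}_{ab}\xi$ is in the unit ball, and
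\[
\Delta(M^{\eps_j}_{ab}\xi)\geq\Delta(\xi)+(c-3\kappa C)\eps_j>\Delta(\xi).
\]
This contradiction proves Theorem~\ref{th-comp}.\qed

\section{Convergence of max-plus linear games}\label{sec-conv}

Let $E$ be a finite set and let $(A_{ab})$ be any finite family of matrices in $\rmax^{E\times E}$. For $f:\rmax^E\to\R$, set
\[
T_\eps f(x)=\max_a\min_bf(A_{ab}^\eps x).
\]
A \emph{face} of $\rmax^E$ is the set of vectors having a given set of finite coordinates. The Lipschitz property and locally uniform convergence are understood face by face.

\begin{theorem}\label{th-conv}
There is an integer $N_0\geq1$ with the following property. Let $t>0$, and let $N\to\infty$ along the multiples of $N_0$. If $(\Psi_N)$ is equi-Lipschitz and converges locally uniformly, then the same is true of $(T_{t/N}^N\Psi_N)$.
\end{theorem}

\begin{proof}
The operator $T_\eps$ is nonexpansive in the sup norm and does not increase Lipschitz constants. For a $\Lambda$-Lipschitz $f$, we have $\|T_\eps f-T_0f\|_\infty\leq C\Lambda\eps$. The values of $T^N_{t/N}f$ on a ball depend only on those of $f$ on a ball whose radius is larger by $Ct$. So we may assume that $\Psi_N=\Psi$ is a fixed $\Lambda$-Lipschitz function.

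For each $n$, $T_0^nf(x)$ is an expression formed with max and min from the numbers $f(Bx)$, where $B$ has entries in $\{0,-\infty\}$. Up to equivalence, there are finitely many such expressions. Hence $T_0^{2N_0}=T_0^{N_0}$ for some $N_0$. The operator $T_\eps^{N_0}$ has the same form as $T_\eps$, a move of Max being a strategy for $N_0$ rounds. Replacing $T_\eps$ by this power, and changing $t$ and $C$ accordingly, we may assume that $T_0^2=T_0$. Then $\|T_\eps^2\Psi-T_\eps\Psi\|_\infty\leq3C\Lambda\eps$.

Define $w_\eps(\cdot,\tau)=T_\eps\Psi$ for $\tau\leq0$. For $0\leq\tau\leq\eps$, interpolate affinely between $T_\eps\Psi$ and $T_\eps^2\Psi$. For $\tau\geq\eps$, set $w_\eps(\cdot,\tau)=T_\eps w_\eps(\cdot,\tau-\eps)$. These functions are $\Lambda$-Lipschitz in $x$ and $3C\Lambda$-Lipschitz in $\tau$, and $T^N_{t/N}\Psi=w_{t/N}(\cdot,t-t/N)$. It suffices to show that two accumulation points $u$ and $v$ of $w_\eps$, as $\eps\to0$, coincide.

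Take the faces as sheets, and regard $\tau$ as one more coordinate, which every move decreases by $\eps$. This is a game of rank $1$, whose operator leaves $w_\eps$ unchanged on $\{\tau\geq\eps\}$. We have $u=v=T_0\Psi$ for $\tau\leq0$, so $|u-v|\leq6C\Lambda\tau_+$. Suppose that $u>v$ at some $(x_1,\tau_1)$, and put
\[
\tilde u(x,\tau)=u(x,\tau)-\kappa|\tau|-7C\Lambda(\tau-\tau_1)_+-\eta|x| ,
\]
where $|x|$ is the sup norm of the finite coordinates and $0<C\eta<\kappa$. For $\kappa$ small, $\tilde u-v$ has a positive maximum, attained on a compact subset of $\{\tau>0\}$. Near this set, $\tilde u$ is a subsolution with slack $\kappa-C\eta$ and $v$ is a supersolution. This contradicts Theorem~\ref{th-comp}. So $u\leq v$, and $u=v$ by symmetry.
\end{proof}

Games on families of nonexpansive maps were studied by Akian, Gaubert and Marchesini~\cite{AGM}. Their payoff is the escape rate, for which convergence follows from subadditivity. Here we need an arbitrary terminal payoff, as in Vieille's theorem on weak approachability~\cite{vieille}, where the moves are translations.

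\section{Reduction of games with signals to max-plus linear games}\label{sec-red}

\subsection{Elimination of the slow variable and of the path}

We first show that it suffices to prove Theorem~\ref{th-main} when $P_x=P$ is constant and $\Phi(X)=\varphi(X(1))$ with $\varphi$ Lipschitz. Note that $|F_n(\Phi)-F_n(\Phi')|\leq\sup|\Phi-\Phi'|$.

Append to $g(e)$ the indicator vector of $e$, and denote by $N_e$ the corresponding coordinates of the path. For a possible transition $e$, let $\ell_e(x)$ be the logarithm of the ratio of its probabilities under $P_x$ and $P_0$. For all strategies, the law of the play has, with respect to its law under the constant kernel $P_0$, the density
\[
\exp\Big(n\sum_e\int_0^1\ell_e(X_n)\,dN_e+o(n)\Big),
\]
where $o(n)$ is uniform. The sum of integrals is continuous on the compact set of Lipschitz paths. Adding it to $\Phi$, we may assume that $P$ is constant. We also normalise $\|g\|_\infty\leq1$.

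By the Stone-Weierstrass theorem, we may next assume that $\Phi(X)=\varphi(\Delta_1X,\dots,\Delta_rX)$, where $\varphi$ is $\Lambda$-Lipschitz for the sup norm and $\Delta_lX=X(l/r)-X((l-1)/r)$. Let Min also choose at each stage an index in $\{1,\dots,r\}$, with no effect on the original states and signals. We store in the state the largest index $l$ chosen so far, and we record the reward $(g(e),1)$ in the $l$-th factor of $(\R^{d+1})^r$. If $(z_l,\theta_l)_l$ is the average of this new reward, then
\[
\varphi(z_1,\dots,z_r)+2\Lambda\sum_l|\theta_l-1/r|\geq\Phi(X_n).
\]
Equality holds up to $O(1/n)$ if Min uses the indices in order, for equal durations. Thus the new game, with the left-hand side as payoff, has the same $F_n$ up to $O(1/n)$.

From now on, $P$ is constant, $\varphi$ is $\Lambda$-Lipschitz, and we write $F_n(\varphi)$.

\subsection{The auxiliary game}

Fix $\eta\in(0,1]$ and an integer $m\geq1$. Let $\sZ$ be a finite $\eta$-net of $[-1,1]^d$ for the sup norm, and let $\sS$ be a finite $\eta$-net of the ball $\{\|p\|_1\leq\Lambda\}$ for the $\ell^1$ norm. We take $n=mNL$, and divide the game into $m$ \emph{periods}, each made of $N$ \emph{blocks} of $L$ stages. Let $\eps=1/(mN)=L/n$. Constants $C_1,C_2,\dots$ depend only on the model and on $\varphi$. Constants $K,K_1$ may also depend on $\eta$ and $m$, but not on $L$ or $N$.

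Let $s_0$ be the initial state and $s_t$ the state at the end of block $t$. Let $\zeta_t$ be the point of $\sZ$ nearest to the average reward in this block, ties being broken by a fixed rule. A \emph{run} is any sequence $(s_0,\zeta_1,s_1,\dots,\zeta_{mN},s_{mN})$ with $\mu(s_0)>0$. Its \emph{itinerary} is $\gamma=(s_N,s_{2N},\dots,s_{mN})\in S^m$, and its mean is $\bar\zeta=\eps\sum_t\zeta_t$. Along a play, $\|\bar\zeta-Z_n\|_\infty\leq\eta$.

A \emph{block strategy} is a strategy in the $L$-stage game. The history of Min in a block is an element $h$ of $(J\times O_2)^L$. Suppose that a block starts in $s$, that Max uses the mixed block strategy $\sigma$, and that Min plays the actions listed in $h$. We denote by $P_\sigma(h,s',\zeta\mid s)$ the probability that Min receives the signals listed in $h$ and that the block ends with $(s',\zeta)$. It is linear in $\sigma$. It is also the probability of $(h,s',\zeta)$ under any pure block strategy of Min that is consistent with $h$.

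Let $\sigma^*$ play independent uniform actions. For a family $\bs=(\sigma_s)_{s\in S}$ of mixed block strategies, put
\[
\bar P_{\bs,h}(s,s',\zeta)=\tfrac12\big(P_{\sigma_s}+P_{\sigma^*}\big)(h,s',\zeta\mid s).
\]
The nonzero entries of this array lie in $[e^{-C_1L},1]$. Let $\lfloor\cdot\rfloor_\eta$ denote rounding down to a multiple of $\eta$, with $-\infty$ left unchanged. The \emph{label} of $h$ is the array
\[
B_{\bs,h}=\lfloor L^{-1}\log\bar P_{\bs,h}\rfloor_\eta .
\]

In one round of the auxiliary game, Max chooses $\bs$, Min chooses a pure block strategy $\tau$, and Max chooses the label $B$ of a history consistent with $\tau$. If $\sharp$ is the number of such histories with label $B$, the round produces the \emph{letter}
\[
A=B+\beta,\qquad\beta=\lfloor L^{-1}\log\sharp\rfloor_\eta .
\]
All labels and letters lie in a finite set $\sA$ \emph{which does not depend on $L$}, and their finite entries are bounded by a constant $C_2$.

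Let $E=S^m\times\sS\times S$. An array $A\in\sA$ acts max-plus linearly on $x\in\rmax^E$ by
\[
(A^\eps x)(\gamma,p,s')=\max_{s,\zeta}\big[x(\gamma,p,s)+\eps A(s,s',\zeta)+\eps\,p\cdot\zeta\big].
\]
If $t=lN$, let $D_t$ replace by $-\infty$ the coordinates $(\gamma,p,s)$ with $s\neq\gamma_l$. For other $t$, let $D_t$ be the identity. A word $A_1\cdots A_{mN}$ defines the solution of the max-plus linear equation
\begin{equation}\label{e-rec}
x_t=D_tA_t^\eps x_{t-1},
\end{equation}
where $x_0(\gamma,p,s)$ is $0$ if $\mu(s)>0$ and $-\infty$ otherwise. The terminal payoff is
\[
\Psi(x)=\max_{\gamma\in S^m}\,\max_{y\in\sZ}\,\min_{p\in\sS}\big[\varphi(y)-p\cdot y+x(\gamma,p,\gamma_m)\big].
\]
The value of the auxiliary game is $w=V_0(x_0)$, where $V_{mN}=\Psi$ and
\begin{equation}\label{e-dp}
V_{t-1}(x)=\max_{\bs}\min_\tau\max_BV_t(D_tA^\eps x).
\end{equation}
Each $V_t$ is isotone and commutes with the addition of a constant.

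\begin{proposition}\label{prop-approx}
We have $|F_n(\varphi)-w|\leq C_3(\eta+m^{-1/2})+K/L$.
\end{proposition}

Max-plus information states go back to James, Baras and Elliott~\cite{JBE}. The state used here does not record the hidden sum of the rewards, whose range grows with $n$, but only finitely many of its exponential moments along each itinerary. The next lemma shows that little is lost. Its proof uses the Shapley-Folkman theorem in the probabilistic form of Cassels~\cite{cassels}.

\subsection{Recovery of a run from its exponential moments}

\begin{lemma}\label{lem-run}
For every word in $\sA^{mN}$ such that $\Psi(x_{mN})>-\infty$, there is a run such that
\[
\eps\sum_tA_t(s_{t-1},s_t,\zeta_t)+\varphi(\bar\zeta)\geq\Psi(x_{mN})-2\eta-C_4m^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $(\gamma,y)$ attain the maximum in $\Psi(x_{mN})$. Let $\sR$ be the set of pairs
\[
(\alpha,z)=\Big(\eps\sum_tA_t(s_{t-1},s_t,\zeta_t),\ \bar\zeta\Big),
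\]
over the runs with itinerary $\gamma$ for which $\alpha$ is finite. By~\eqref{e-rec}, $x_{mN}(\gamma,p,\gamma_m)=\max_{\sR}(\alpha+p\cdot z)$. Since $\sS$ is an $\eta$-net and $\|z-y\|_\infty\leq2$, the minimax theorem gives
\begin{align*}
\Psi(x_{mN})-2\eta&\leq\varphi(y)+\min_{\|p\|_1\leq\Lambda}\max_{\sR}\big(\alpha+p\cdot(z-y)\big)\\
&=\max_{\conv\sR}\big(\alpha+\varphi(y)-\Lambda\|z-y\|_\infty\big)\leq\max_{\conv\sR}\big(\alpha+\varphi(z)\big).
\end{align*}
As the itinerary is fixed, $\sR$ is the Minkowski sum of $m$ sets, one for each period, each of diameter at most $C_5/m$. Every point of $\conv\sR$ is the expectation of a sum of $m$ independent random points of these sets. This sum has total variance at most $C_5^2/m$, so the point is within $C_5m^{-1/2}$ of $\sR$.
\end{proof}

\subsection{Proof of the approximation}

\noindent\emph{Upper bound.} Fix a mixed strategy of Max. We construct a pure strategy of Min, block by block. Let $\bh=(h_1,\dots,h_t)$ be consistent with the part already constructed. Define $x_\bh\in\rmax^E$ by
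\[
e^{nx_\bh(\gamma,p,s)}=\E\big[e^{Lp\cdot(\zeta_1+\dots+\zeta_t)}\,\mathbf 1_{H(\gamma,s)}\big],
\]
where $H(\gamma,s)$ is the event that the history of Min is $\bh$, that $s_t=s$, and that $s_{lN}=\gamma_l$ whenever $N\leq lN\leq t$.

The pure strategy drawn by Max and his private past determine a pure strategy for block $t+1$. Let $\sigma_{\gamma,p,s}$ be its law under the probability whose density is proportional to the above integrand, or any law if $H(\gamma,s)$ is null. Let $\sigma_s$ be the average of the $\sigma_{\gamma,p,s}$ over $(\gamma,p)$. Min uses in block $t+1$ a strategy $\tau$ that attains the minimum in~\eqref{e-dp}, against $\bs=(\sigma_s)$, at the point $x_\bh$.

For $h$ consistent with $\tau$, and $(\gamma,p,s')$ not removed by $D_{t+1}$, we have
\[
e^{nx_{\bh h}(\gamma,p,s')}=\sum_{s,\zeta}e^{nx_\bh(\gamma,p,s)}\,P_{\sigma_{\gamma,p,s}}(h,s',\zeta\mid s)\,e^{Lp\cdot\zeta}.
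\]
The other coordinates of $x_{\bh h}$ are $-\infty$. With $B=B_{\bs,h}$,
\[
P_{\sigma_{\gamma,p,s}}(h,s',\zeta\mid s)\leq2|S|^m|\sS|\,\bar P_{\bs,h}(s,s',\zeta)\leq2|S|^m|\sS|\,e^{LB(s,s',\zeta)+L\eta}.
\]
Hence $x_{\bh h}\leq D_{t+1}B^\eps x_\bh+(L\eta+K_1)/n$. At most $e^{L(\beta+\eta)}$ of these histories $h$ have label $B$, and $B^\eps x+\eps\beta=A^\eps x$. By the choice of $\tau$,
\[
\sum_he^{nV_{t+1}(x_{\bh h})}\leq|\sA|\,e^{2L\eta+K_1}\,e^{nV_t(x_\bh)} .
\]
We have $x_\emptyset\leq x_0$. Iterating, and summing over the complete histories, we get
\[
\sum_\bh e^{n\Psi(x_\bh)}\leq\big(|\sA|e^{K_1}\big)^{n/L}e^{n(w+2\eta)} .
\]
Finally, if $y\in\sZ$ is nearest to $\bar\zeta$, then $\varphi(Z_n)\leq\varphi(y)+p\cdot(\bar\zeta-y)+3\Lambda\eta$ for all $p\in\sS$. Splitting according to $y$ and to the itinerary, we obtain
\[
\E\big[e^{n\varphi(Z_n)}\mathbf 1_{\bh}\big]\leq|S|^m|\sZ|\,e^{n(\Psi(x_\bh)+3\Lambda\eta)} .
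\]
So $F_n(\varphi)\leq w+(2+3\Lambda)\eta+K/L$. In particular, $w$ is finite.

\medskip\noindent\emph{Lower bound.} Since the payoff is positive, Max can afford to guess what he does not see. For each $(t,x)$, fix a maximiser $\bs^t(x)$ in~\eqref{e-dp}. At the outset, Max draws uniformly a word in $\sA^{mN}$ and a sequence $(\hat s_0,\dots,\hat s_{mN-1})$ of states, and he computes the solution $(x_t)$ of~\eqref{e-rec}. In block $t$, with fresh randomisation, he plays the equal mixture of $\sigma^*$ and of the component $\hat s_{t-1}$ of $\bs^t(x_{t-1})$.

Fix a pure strategy of Min. We build a tree of histories, whose nodes carry vectors. The root is the empty history, with the vector $x_0$. At a node $\bh$ of depth $t-1$, with vector $x_{t-1}$, let $\bs=\bs^t(x_{t-1})$ and let $\tau$ be the block strategy that Min uses after $\bh$. Let $B$ attain the inner maximum in~\eqref{e-dp}, and let $A_t=B+\beta_t$ be the resulting letter. The children of $\bh$ are the $\bh h$ such that $h$ is consistent with $\tau$ and has label $B$. They carry the vector $D_tA_t^\eps x_{t-1}$.

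This node has at least $e^{L\beta_t}$ children. By induction on the depth,
\begin{equation}\label{e-tree}
\sum_{\text{leaves}}e^{-L(\beta_1+\dots+\beta_{mN})}\geq1 .
\end{equation}
Moreover $V_t(x_t)$ is nondecreasing along each branch, so the word of each leaf satisfies $\Psi(x_{mN})\geq w$.

Attach to each leaf the run given by Lemma~\ref{lem-run}. Consider the event that Max draws the word of the leaf and the states of this run, that the play follows the run, and that the history of Min is the leaf. Since $\bar P_{\bs,h}\geq e^{LB_{\bs,h}}$, its probability is at least
\[
(|\sA||S|)^{-mN}\mu(s_0)\exp\Big(L\sum_t\big(A_t(s_{t-1},s_t,\zeta_t)-\beta_t\big)\Big).
\]
On this event, $\varphi(Z_n)\geq\varphi(\bar\zeta)-\Lambda\eta$. The events attached to distinct leaves are disjoint. Summing over the leaves, and using Lemma~\ref{lem-run} and~\eqref{e-tree}, we get
\[
F_n(\varphi)\geq w-(2+\Lambda)\eta-C_4m^{-1/2}-K/L .
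\]
This proves Proposition~\ref{prop-approx}.\qed

\subsection{End of the proof of Theorem~\ref{th-main}}

Fix $\eta$, $m$ and $L$. The choice of $\bs$ matters only through the map $h\mapsto B_{\bs,h}$, for which there are finitely many possibilities, and Max may as well announce $B$ in advance as a function of $\tau$. So one round, without $D_t$, is described by an operator $T_\eps$ as in Section~\ref{sec-conv}, whose matrices do not depend on $N$. With $R_lf=f\circ D_{lN}$, which does not depend on $N$ either, we have
\[
w=\big(T_\eps^NR_1\cdots T_\eps^NR_m\Psi\big)(x_0),\qquad N\eps=1/m .
\]
Replacing $\Psi$ by the Lipschitz function $\max(\Psi,-R)$ replaces $w$ by $\max(w,-R)$. By Proposition~\ref{prop-approx}, this changes nothing if the constant $R$ is large. Applying Theorem~\ref{th-conv} $m$ times, we see that $w$ converges as $N\to\infty$ along the multiples of $N_0$.

The difference $(n+1)\varphi(Z_{n+1})-n\varphi(Z_n)$ is uniformly bounded, hence so is $(n+1)F_{n+1}(\varphi)-nF_n(\varphi)$. Therefore, along all integers,
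\[
\limsup_nF_n(\varphi)-\liminf_nF_n(\varphi)\leq2C_3(\eta+m^{-1/2})+2K/L .
\]
It remains to let $L\to\infty$, and then $\eta\to0$ and $m\to\infty$.\qed

\section{Failure of the theorem for two controllers}\label{sec-team}

We now replace Max and Min by two controllers who both minimise, each seeing only his own signals. Randomisation is useless to them, so we consider pure strategies.

\begin{theorem}\label{th-team}
There is a finite model with two controllers, a constant kernel and a scalar reward, such that
\[
\liminf_n\frac1n\log\min\E\,e^{nZ_n}\leq\frac13,\qquad\limsup_n\frac1n\log\min\E\,e^{nZ_n}\geq\frac{17}{30}.
\]
Moreover, for every $c\in(\frac13,\frac{17}{30})$, the sequence $\frac1n\log\min\Prob(Z_n\geq c)$ diverges.
\end{theorem}

The construction checks one controller against the other, a device borrowed from the undecidability proof of Pnueli and Rosner~\cite{PR}.

\begin{proof}
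At each stage, each controller may \emph{beep} or stay silent. His signal tells him only whether he is \emph{called}, which happens at most once. Let $r_i(t)\in\{t+1,t+2,\dots,\infty\}$ be the first later stage at which controller $i$ beeps, if he is called at the end of stage $t$. One of four hidden modes is drawn uniformly at the outset.
\begin{enumerate}
\item Both controllers are called at the end of stage $t$, with probability $2^{-t}$. It is required that $r_1(t)=r_2(t)$, and that this be $2$ if $t=1$.
\item Controller 2 is called at the end of stage $t$, with probability $2^{-t}$, and controller 1 one stage later. It is required that $r_1(t+1)=r_2(t)+2$.
\item Controller 1 is never called, and is required to beep at stage $1$. At each of his beeps, controller 2 is called with probability $1/2$, if this has not yet happened. If it happens at stage $t$, the next beep of controller 1 is required to be at stage $r_2(t)$.
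\item Nobody is called. The reward at stage $t$ is $1$ if controller 1 has beeped an even number of times during stages $1,\dots,t$, and $0$ otherwise.
\end{enumerate}
Each requirement says that two stages coincide, and a violation is detected at the earlier of the two, with finitely many states. In the first three modes, the reward is $0$ until a violation is detected, and $20$ at every later stage.

Let $c_n$ be the number of $t\leq n$ such that $\lfloor\log_2t\rfloor$ is odd. Suppose that $r_i(t)=2t$, and that controller 1 beeps at the powers of $2$ as long as he is not called. Then there is no violation, and $nZ_n\leq c_n$ surely.

Now take any strategies, and let $m=\lfloor9n/10\rfloor$. If a violation can be detected by stage $m$, then $nZ_n\geq2n$ with probability at least $2^{-n}/4$. Otherwise, all the requirements hold once the stages are truncated at $m+1$. By induction, modes 1 and 2 give $\min(r_i(t),m+1)=\min(2t,m+1)$. Mode 3 then shows that, up to stage $m$, controller 1 beeps exactly at the powers of $2$ when he is not called. So $nZ_n\geq c_m\geq c_n-n/10-1$ with probability at least $1/4$. Since $2-\log2>1$,
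\[
\frac{c_n}n-\frac1{10}-o(1)\leq\frac1n\log\min\E\,e^{nZ_n}\leq\frac{c_n}n .
\]
We have $c_n/n=2/3$ for $n=4^k-1$, and $c_n/n<1/3$ for $n=2\cdot4^k-1$. This gives the first assertion. The minimum of $\Prob(Z_n\geq c)$ is eventually at least $2^{-n}/4$ along the first sequence, and it is $0$ along the second.
\end{proof}

\section{Identification of the limit from risk-sensitive values}\label{sec-dual}

We return to the model of Section~\ref{sec-model}, with a constant kernel. By Theorem~\ref{th-main}, the risk-sensitive value $\chi_\mu(p)=\lim_nF_n(z\mapsto p\cdot z)$ exists for each initial law $\mu$. Let $\chi=\min_{s\in S}\chi_{\delta_s}$.

\begin{theorem}\label{th-dual}
Let $\Gamma\subset\R^d$ be nonempty, compact and convex, let $G\supset\Gamma$ be open, and let $h(p)=\min_{z\in\Gamma}p\cdot z$. Then
\begin{align*}
\limsup_n\tfrac1n\log\val\Prob(Z_n\in\Gamma)&\leq\inf_p\big(\chi_\mu(p)-h(p)\big),\\
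\liminf_n\tfrac1n\log\val\Prob(Z_n\in G)&\geq\inf_p\big(\chi(p)-h(p)\big).
\end{align*}
If all the transition probabilities are positive, then $\chi_\mu=\chi$.
\end{theorem}

When $\chi_\mu=\chi$, these are the G\"artner-Ellis bounds, although $\chi$ need be neither smooth nor convex. The example of the introduction shows that the convexity of $\Gamma$ matters. The fixed change of measure of the classical proof is replaced by an adaptive one, in the spirit of Blackwell's approachability theorem~\cite{blackwell}.

\begin{proof}
The first inequality is Chebyshev's. For the second, fix $R>0$ and $L$, and take $n=NL$. Let $\chi_L(p)$ be the minimum of $F_L(z\mapsto p\cdot z)$ over the Dirac initial laws. These functions are equi-Lipschitz, so $\chi_L\to\chi$ locally uniformly. The average reward $z_t$ in block $t$ lies in a finite set $\sZ_L$, whose cardinality is polynomial in $L$.

The functions $\ell_t(p)=p\cdot z_t-h(p)$ are convex and equi-Lipschitz. For such functions, the online gradient method of Zinkevich~\cite{zinkevich} provides points $p_t$ of the Euclidean ball of radius $R$, depending only on $z_1,\dots,z_{t-1}$, such that
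\[
\sum_t\ell_t(p_t)\leq\min_{\|p\|_2\leq R}\sum_t\ell_t(p)+O(\sqrt N)=-NR\dist(Z_n,\Gamma)+O(\sqrt N).
\]

Max guesses all the pairs $(s_{t-1},z_t)$, uniformly and independently, and computes the $p_t$ from his guesses. In block $t$, he plays optimally for the payoff $e^{Lp_t\cdot z_t}$ from the guessed state. Conditioning block by block, we get, against any strategy of Min,
\[
\E\Big[\mathbf 1_{\{\text{all guesses are right}\}}\exp\Big(L\sum_t\big(p_t\cdot z_t-\chi_L(p_t)\big)\Big)\Big]\geq(|S||\sZ_L|)^{-N}.
\]
Since $p_t\cdot z_t-\chi_L(p_t)=\ell_t(p_t)-(\chi_L-h)(p_t)$, it follows that
\[
\lim_nF_n\big(-R\dist(\cdot,\Gamma)\big)\geq\min_{\|p\|_2\leq R}\big(\chi_L(p)-h(p)\big)-\frac{\log(|S||\sZ_L|)}L .
\]
Let $L\to\infty$. We have $e^{-nR\dist(\cdot,\Gamma)}\leq\mathbf 1_G+e^{-nR\rho}$ for some $\rho>0$, and the second inequality follows as $R\to\infty$.

Finally, suppose that all the transition probabilities are positive. Changing $\mu$ multiplies the law of the play, with the initial state deleted, by a factor bounded above and below, uniformly in the strategies. The initial state enters only the first reward. So $\chi_\mu$ does not depend on $\mu$.
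\end{proof}

\section{An application to an investment model with hidden regimes}\label{sec-appli}

A market has finitely many regimes, which the investor does not observe. In regime $s$, the next regime $s'$ and a vector $o$ of asset returns, taken from a finite set, are drawn according to $P(s',o\mid s)$. The investor sees the past returns and chooses a portfolio $\xi$ in a finite set. His wealth is then multiplied by $R(\xi,o)>0$. With the reward $\log R(\xi,o)$ and initial wealth $1$, the wealth $W_n$ satisfies $Z_n=\log(W_n)/n$.

Let the investor be Max, and then Min, his opponent having one action and one signal. Corollary~\ref{cor-sets} shows that the limits
\[
\lim_n\frac1n\log\max\Prob(W_n\geq e^{cn}),\qquad\lim_n\frac1n\log\min\Prob(W_n\leq e^{cn})
\]
exist for all but countably many $c$. Nothing is assumed on $P$: there may be absorbing regimes, periodic ones, or regimes that the returns do not distinguish. The same conclusion holds for the largest drawdown of $\log W$, which is a continuous function of the path, and for a market influenced by an adversary who has private signals.

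If $P$ is positive, Theorem~\ref{th-dual} identifies the limits. Put
\[
\chi^+(\theta)=\lim_n\frac1n\log\max\E\,W_n^\theta,\qquad\chi^-(\theta)=\lim_n\frac1n\log\min\E\,W_n^{-\theta}.
\]
Taking for $\Gamma$ a long interval with endpoint $c$, we obtain the bounds
\[
\inf_{\theta\geq0}\big(\chi^+(\theta)-\theta c\big)\qquad\text{and}\qquad\inf_{\theta\geq0}\big(\chi^-(\theta)+\theta c\big).
\]
These functions of $c$ are monotone and concave, so each has at most one discontinuity. At all other points, they are equal to the two limits above. These are the duality formulas of~\cite{pham,HNS,watanabe}, obtained for this model without a Bellman equation and without differentiability.

The criterion of~\cite{pham,AGK} requires one strategy for all horizons. For outperformance, this makes no difference when the investor may randomise, whatever $P$ is. Indeed, let him draw an integer $n$ with probability proportional to $n^{-2}$ and follow a strategy that is optimal for horizon $n$. At each horizon he loses only a polynomial factor. Thus the maximum and the limit commute whenever the first limit above exists, a property which was obtained in~\cite{AGK} for the Merton model from its explicit solution.

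\end{document}
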